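\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\K}{\mathsf K}
\newcommand{\Ha}{\mathcal H}
\newcommand{\m}{\mathsf m}

\title{The optimal $\mathrm W^{1,p}$ Sobolev inequality on the sphere\\ and the critical symmetry breaking threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $p\in(1,d)$, we prove that the critical Sobolev inequality on $\Sp^d$, with norms raised to the power $\min\{p,2\}$, holds simultaneously with the Aubin-Talenti constant in front of the gradient and the volume constant in front of the lower order term. Both constants are optimal. This extends to all $p$ the theorems of Aubin on the sphere and of Ilias on manifolds with positive Ricci curvature, which deal with $p=2$. For $p>2$ we deduce the exact symmetry breaking threshold at the critical exponent, and we show that the phase transition is of first order for nearby subcritical exponents.
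\end{abstract}

\section{Introduction}\label{Sec:Intro}

This paper is about the best constants in the \emph{critical Sobolev inequality}
\begin{equation}\label{AB}
\|u\|_{p^*}^\alpha\le A\,\|\nabla u\|_p^\alpha+B\,\|u\|_p^\alpha\quad\forall\,u\in\mathrm W^{1,p}(\Sp^d)
\end{equation}
on the unit sphere with its Riemannian measure, where
\[
d\ge2\,,\quad1<p<d\,,\quad p^*:=\frac{d\,p}{d-p}\,,\quad\alpha:=\min\{p,2\}\,.
\]
Let $p'=p/(p-1)$ and let $\mathrm B$ be the Euler Beta function. By the results of Aubin~\cite{Aubin} and Talenti~\cite{Talenti}, the best constant $\K$ in the Euclidean inequality $\|u\|_{\mathrm L^{p^*}(\R^d)}\le\K\,\|\nabla u\|_{\mathrm L^p(\R^d)}$ is given by
\begin{equation}\label{K}
\K^{-p}=d\,\Big(\frac{d-p}{p-1}\Big)^{p-1}\Big(\tfrac1{p'}\,|\Sp^{d-1}|\,\mathrm B\big(\tfrac dp,\tfrac d{p'}\big)\Big)^{p/d}.
\end{equation}
There are two obvious constraints in~\eqref{AB}. Functions which concentrate at a point impose $A\ge\K^\alpha$, whatever $B$ is. Constant functions impose $B\ge|\Sp^d|^{-\alpha/d}$, whatever $A$ is. Our main result is that there is no other constraint.

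\begin{theorem}\label{Thm:Main}
Let $1<p<d$ and $\alpha=\min\{p,2\}$. Then
\begin{equation}\label{Main}
\|u\|_{p^*}^\alpha\le\K^\alpha\,\|\nabla u\|_p^\alpha+|\Sp^d|^{-\alpha/d}\,\|u\|_p^\alpha\quad\forall\,u\in\mathrm W^{1,p}(\Sp^d)\,.
\end{equation}
If $p\neq2$, equality holds if and only if $u$ is constant.
\end{theorem}

\noindent For $p>2$, the power $\alpha=2$ cannot be increased: see Appendix~\ref{App:Limits}. By symmetrization, the result carries over to manifolds.

\begin{corollary}\label{Cor:Ricci}
Let $\mathcal M$ be a closed connected Riemannian manifold of dimension $d$ with $\mathrm{Ric}\ge d-1$ and let $1<p<d$. For any $u\in\mathrm W^{1,p}(\mathcal M)$, we have
\[
\|u\|_{\mathrm L^{p^*}(\mathcal M)}^\alpha\le\Big(\frac{|\Sp^d|}{|\mathcal M|}\Big)^{\alpha/d}\,\K^\alpha\,\|\nabla u\|_{\mathrm L^p(\mathcal M)}^\alpha+|\mathcal M|^{-\alpha/d}\,\|u\|_{\mathrm L^p(\mathcal M)}^\alpha\,.
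\]
\end{corollary}

Our starting point is a question of Dolbeault, Garc\'ia-Huidobro and Man\'asevich. For $\lambda>0$ and $2\le p<q$, with $q\le p^*$ if $p<d$, let
\begin{equation}\label{mu}
\mu(\lambda):=\inf_{u\in\mathrm W^{1,p}(\Sp^d)\setminus\{0\}}\frac{\|\nabla u\|_p^2+\lambda\,\|u\|_p^2}{\|u\|_q^2}\,.
\end{equation}
The \emph{symmetry breaking threshold} $\Lambda(q)$ is the largest $\lambda$ for which the constants are minimizers. If $p=2$, then $\Lambda(q)=d/(q-2)$ by~\cite{BVV,Beckner}, which is the value at which the constants become unstable. The determination of $\Lambda(q)$ for $p>2$ is stated as an open problem in~\cite[Appendix~A]{DGM2}, where it motivates the study of a period function. Estimates on the circle are given in~\cite{DGM1}. Theorem~\ref{Thm:Main} solves the problem at the critical exponent, and the mechanism differs from the case $p=2$.

\begin{theorem}\label{Thm:Threshold}
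Let $2<p<d$ and $\lambda_*:=\K^{-2}\,|\Sp^d|^{-2/d}$.
\begin{enumerate}
\item[(i)] If $q=p^*$, then $\mu(\lambda)=|\Sp^d|^{2/d}\min\{\lambda,\lambda_*\}$ for all $\lambda>0$, and
\[
\Lambda(p^*)=\lambda_*<\frac d{p^*-p}\,.
\]
The minimizers are the nonzero constants if $\lambda\le\lambda_*$. There is no minimizer if $\lambda>\lambda_*$.
\item[(ii)] If $p<q<p^*$, then $\Lambda(q)\ge\frac{p\,q}{d\,(q-p)}\,\lambda_*$, and $\Lambda(q)\to\lambda_*$ as $q\to p^*$. For $q$ close enough to $p^*$, the phase transition is of first order: a non-constant minimizer exists at $\lambda=\Lambda(q)$, and the constants remain local minimizers for $\lambda$ in the non-empty interval $\big(\Lambda(q),d/(q-p)\big)$.
\end{enumerate}
\end{theorem}

\noindent We do not compute $\Lambda(q)$ for subcritical exponents.

For $p=2$, Inequality~\eqref{Main} is due to Aubin~\cite{AubinYamabe} and Corollary~\ref{Cor:Ricci} to Ilias~\cite{Ilias}. In that case~\eqref{Main} is the Euclidean inequality written in stereographic coordinates. Conformal invariance is lost if $p\neq2$, and the two constants have been studied separately, in what is known as the \emph{AB program}~\cite{Hebey,DH}. On any closed manifold, \eqref{AB} holds with $A=\K^\alpha$ and \emph{some} $B$. After the work of Aubin~\cite{Aubin}, this was proved by Hebey and Vaugon~\cite{HV} for $p=2$, and by Druet~\cite{Druet} and Aubin and Li~\cite{AL} for $p\neq2$. The inequality also holds with the volume constant and \emph{some} $A$: see~\cite[Chapter~4]{Hebey} for these results of Bakry and Druet. As far as we know, the optimal value of the remaining constant on the sphere was not known in either problem for $p\in(1,d)\setminus\{2\}$. Theorem~\ref{Thm:Main} gives it in both.

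Among recent papers, Frank, Jin, Wang and Xiong~\cite{FJWX} average over stereographic projections to obtain sharp gradient constants on $\Sp^d$, also under moment constraints, with no claim of optimality for $B$. For $1<p<2$ and $p<q<p^*$, Ma, Wei, Wu and Zhu~\cite{MWWZ} deduce an explicit inequality from a rigidity theorem, with a constant which diverges as $q\to p^*$. We also mention a preprint of Zhou and Zou~\cite{ZZ} on optimal powers and remainder estimates, whose text we were not able to consult. First order phase transitions for other inequalities on the sphere, with $p=2$, are studied in~\cite{BDD}.

Our proof does not use the Euler-Lagrange equation. It starts from a one-dimensional transport argument, in the spirit of the proofs of the Euclidean inequality by Bliss~\cite{Bliss} and by Cordero-Erausquin, Nazaret and Villani~\cite{CNV}. The new ingredient is a non-autonomous Hamiltonian which does not depend on $d$. Its restriction to one curve describes the constant functions and its restriction to another one describes the Aubin-Talenti functions. The inequality amounts to a comparison of a line integral along a general curve with its values along these two.

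The plan is the following. In Section~\ref{Sec:1D} we reduce the problem to one variable and give a sufficient condition for a lower bound on the energy. Section~\ref{Sec:H} collects properties of the Hamiltonian. Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Ricci} are proved in Section~\ref{Sec:Proof}, and Theorem~\ref{Thm:Threshold} in Appendix~\ref{App:Threshold}.

\section{A one-dimensional version of the problem}\label{Sec:1D}

\subsection{Symmetrization and notations}

We use the P\'olya-Szeg\H o inequality which follows from the L\'evy-Gromov isoperimetric inequality (see~\cite{BM,Ilias,MS}). Let $\mathcal M$ be as in Corollary~\ref{Cor:Ricci}, for instance $\mathcal M=\Sp^d$, and let $u\in\mathrm W^{1,p}(\mathcal M)$. Let $u^*$ be the function on $\Sp^d$ which is a nonincreasing function of the distance $\theta$ to the north pole and has the same distribution as $|u|$, both volumes being normalized to $1$. Then $u^*\in\mathrm W^{1,p}(\Sp^d)$ and
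\begin{equation}\label{PS}
\frac1{|\Sp^d|}\int_{\Sp^d}|\nabla u^*|^p\le\frac1{|\mathcal M|}\int_{\mathcal M}|\nabla u|^p\,.
\end{equation}
If $u^*$ is constant, so is $u$. It is therefore enough to consider \emph{profiles}, that is, nonnegative, nonincreasing, locally absolutely continuous functions $u$ on $(0,\pi)$ such that
\[
\int_0^\pi|u'|^p\sin^{d-1}\theta\,d\theta<\infty\quad\mbox{and}\quad\int_0^\pi u^{p^*}\sin^{d-1}\theta\,d\theta=1\,.
\]
Given a profile, we denote by $(0,\ell)$ the interval on which it is positive and define
\[
X:=\K\,\frac{\|\nabla u\|_p}{\|u\|_{p^*}}\,,\quad Y:=|\Sp^d|^{-1/d}\,\frac{\|u\|_p}{\|u\|_{p^*}}\,,\quad\m(\theta):=\int_\theta^\pi u^{p^*}\sin^{d-1}\vartheta\,d\vartheta\,.
\]
Our goal is to prove that $X^\alpha+Y^\alpha\ge1$. Notice that $0<\m<1$ on $(0,\ell)$.

Throughout the paper, we set
\[
n:=p-1\,,\quad N:=\frac dp\,,\quad k:=N-1>0\,,\quad\kappa:=\int_0^\pi\sin^{d-1}\theta\,d\theta=\frac{|\Sp^d|}{|\Sp^{d-1}|}\,,
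\]
so that $p^*=p\,N/k$ and $p\,k+n=d-1$. For a parameter $\gamma>0$ to be chosen later, let
\[
\sigma(\theta):=\gamma\int_0^\theta\sin^n\vartheta\,d\vartheta\,,\quad\bar y:=\sigma(\pi)\,.
\]
The \emph{Hamiltonian} is the $C^1$ function defined on $[0,\pi]\times\R$ by
\begin{equation}\label{H}
\Ha(\theta,y):=p\,w\cos\theta-n\,w_+^{p'}+\gamma\sin^p\theta\quad\mbox{where}\quad w:=y-\sigma(\theta)\,.
\end{equation}
Its restriction to the curve $y=\sigma(\theta)$ is the function $h_0$ on $[0,\bar y]$ given by $h_0(\sigma(\theta))=\gamma\sin^p\theta$. With this curve and with the line $\theta=0$ we associate the integrals
\begin{equation}\label{I0}
I_0:=\int_0^{\bar y}h_0^k\,dy=\gamma^N\kappa\,,\quad I_\infty:=\int_0^\infty\Ha(0,y)_+^k\,dy=n^N\,(p')^{d-1}\,\mathrm B(N,n\,N)\,.
\end{equation}
The second one is computed by setting $y=(p'x)^n$. Now~\eqref{K} reads
\begin{equation}\label{K2}
\K^{-p}=N\,k^n\,\big(|\Sp^{d-1}|\,I_\infty\big)^{1/N},
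\end{equation}
and for any profile we obtain
\begin{equation}\label{Energy}
I_\infty^{1/N}X^p+I_0^{1/N}\,Y^p=\int_0^\ell\Big(\frac kN\,\Big|\frac{u'}k\Big|^p+\gamma\,u^p\Big)\sin^{d-1}\theta\,d\theta\,.
\end{equation}

\subsection{A sufficient condition}

\begin{proposition}\label{Prop:Transport}
Let $u$ be a profile and $I>0$. Assume that there is a bounded, locally Lipschitz function $y$ on $(0,\ell)$ such that, almost everywhere, $\Ha(\theta,y(\theta))>0$ and
\begin{equation}\label{T}\tag{T}
\Ha\big(\theta,y(\theta)\big)^k\,y'(\theta)\ge I\,u^{p^*}\sin^{d-1}\theta\,.
\end{equation}
Then
\begin{equation}\label{Lower}
I_\infty^{1/N}X^p+I_0^{1/N}\,Y^p\ge I^{1/N}\,.
\end{equation}
If $u$ is not constant and~\eqref{T} is strict almost everywhere on $\{y>\sigma\}$, then~\eqref{Lower} is strict.
\end{proposition}

\begin{proof}
On $(0,\ell)$, let $w=y-\sigma$ and
\[
\rho:=u^p\sin^{d-p}\theta\,,\quad\xi:=-\,\frac{u'\sin\theta}{k\,u}\ge0\,,\quad R:=\xi^p-p\,\xi\,w+n\,w_+^{p'}\,.
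\]
By Young's inequality, $R\ge0$. The integrand in~\eqref{Energy} is $e:=\frac\rho{\sin\theta}\,\big(\frac kN\,\xi^p+\gamma\sin^p\theta\big)$. Since $\rho'\sin\theta=p\,k\,(\cos\theta-\xi)\,\rho$ and $w'=y'-\gamma\sin^n\theta$, we have the identity
\[
e+\frac1N\,(\rho\,w)'=\frac\rho{N\sin\theta}\,\Big(k\,R+k\,\Ha(\theta,y)+y'\sin\theta\Big)\,.
\]
The weighted arithmetic-geometric mean inequality and~\eqref{T} give
\[
\frac{k\,\Ha+y'\sin\theta}N\ge\big(\Ha^k\,y'\sin\theta\big)^{1/N}\ge\big(I\,u^{p^*}\sin^d\theta\big)^{1/N}.
\]
Because $\rho=(u^{p^*}\sin^d\theta)^{k/N}$, it follows that
\begin{equation}\label{Pointwise}
e+\frac1N\,(\rho\,w)'\ge I^{1/N}\,u^{p^*}\sin^{d-1}\theta\,.
\end{equation}
By monotonicity, $u(\theta)^{p^*}\int_0^\theta\sin^{d-1}\vartheta\,d\vartheta\le1-\m(\theta)$, so that $\rho\to0$ as $\theta\to0$. We also have $\rho\to0$ as $\theta\to\ell$, since either $u(\ell)=0$, or $\ell=\pi$ and $u$ is bounded near $\pi$. As $w$ is bounded, \eqref{Lower} follows by integrating~\eqref{Pointwise} on compact intervals which exhaust $(0,\ell)$.

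If equality holds in~\eqref{Lower}, then $R=0$ and~\eqref{T} is an equality almost everywhere. If~\eqref{T} is strict almost everywhere on $\{w>0\}$, this forces $w\le0$, and then $R=0$ means that $\xi=0$. Hence $u$ is constant on $(0,\ell)$, and $\ell=\pi$ by continuity.
\end{proof}

\section{Properties of the Hamiltonian}\label{Sec:H}

The function $\Ha$ is concave in $y$, and
\begin{equation}\label{dH}
\partial_y\Ha=p\,\big(\cos\theta-w_+^{1/n}\big)\,,\quad\partial_\theta\Ha=p\,\big(\gamma\,w_+^{1/n}\sin^n\theta-w\sin\theta\big)\,.
\end{equation}
For $\theta\in(0,\pi)$ and $y\ge\sigma(\theta)$, we use the variable
\[
\zeta(\theta,y):=\frac{\big(y-\sigma(\theta)\big)^{1/n}}{\sin\theta}\,,
\]
in terms of which
\begin{equation}\label{Hzeta}
\Ha=\big(p\,\zeta^n\cot\theta-n\,\zeta^p+\gamma\big)\sin^p\theta\,,\quad\partial_\theta\Ha=p\,\big(\gamma\,\zeta-\zeta^{p-1}\big)\sin^p\theta\,.
\end{equation}

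\begin{lemma}\label{Lem:H}
With the above notations, the following properties hold.
\begin{enumerate}
\item[(i)] If $\theta\in(0,\pi)$ and $0\le y<\sigma(\theta)$, then $\partial_\theta\Ha(\theta,y)>0$ and $\Ha(\theta,y)>h_0(y)$.
\item[(ii)] If $0<y<\bar y$, then $\theta\mapsto\zeta(\theta,y)$ is decreasing on $\big(0,\sigma^{-1}(y)\big]$.
\item[(iii)] If $\theta\in(0,\pi)$, then $\{y\ge0:\Ha(\theta,y)>0\}=[0,b(\theta))$, where $b(\theta)>\sigma(\theta)$ is bounded uniformly in $\theta$ and $\partial_y\Ha(\theta,b(\theta))<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w<0$, then $\partial_\theta\Ha=-\,p\,w\sin\theta>0$. An integration from $\sigma^{-1}(y)$ to $\theta$ proves~(i).

Next, $\partial_\theta(\zeta^n)=-\,\gamma-n\,\zeta^n\cot\theta$ is negative if $\theta\le\pi/2$. If $\theta>\pi/2$, we deduce from $y<\bar y$ that
\[
w\,|\cos\theta|\le\gamma\int_\theta^\pi\sin^n\vartheta\,|\cos\vartheta|\,d\vartheta=\frac\gamma p\,\sin^p\theta\,.
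\]
Hence $n\,\zeta^n\,|\cot\theta|\le n\,\gamma/p<\gamma$, which proves~(ii).

Finally, $\Ha(\theta,\cdot)$ is concave, it is positive on $[0,\sigma(\theta)]$ by~(i), and it tends to $-\infty$ as $y\to+\infty$, uniformly in $\theta$. This proves~(iii).
\end{proof}

\section{Proof of the main result}\label{Sec:Proof}

\subsection{Strategy}

We look for a function $y$ which satisfies~\eqref{T} with $I$ as large as possible. If $p\neq2$, let
\[
c:=\gamma^{1/(p-2)}\,.
\]
By~\eqref{Hzeta}, $\partial_\theta\Ha$ changes sign on the curve $\zeta=c$. If $p>2$, then $\Ha(\cdot,y)$ is minimal on this curve, and the problem reduces to the convexity of an explicit function of $c^2$. If $p<2$, the curve is made of local maxima, and we combine two different transport maps instead.

\subsection{The case $p=2$}\label{Sec:p=2}

This known case illustrates the method. With $\gamma=1$, we have $\sigma=1-\cos\theta$ and $h_0(y)=2\,y-y^2=\Ha(0,y)$, so that $I_0=I_\infty$. Moreover $\Ha(\theta,y)\ge h_0(y)$ on $[0,2]$ because $\partial_\theta\Ha\ge0$. The function $y$ defined by $\int_{y(\theta)}^2h_0^k=I_0\,\m(\theta)$ satisfies~\eqref{T} with $I=I_0$, and~\eqref{Lower} reads $X^2+Y^2\ge1$.

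\subsection{The case $p>2$}

Let $s:=c^2$ and
\[
L(t):=1-n\,s+p\,c\,t\,,\quad J(s):=\int_\R\frac{L(t)_+^k\,(1+n\,c\,t)}{(1+t^2)^{(d+1)/2}}\,dt\,.
\]
We shall use the identity
\begin{equation}\label{L}
p\,(1+n\,c\,t)=n\,L(t)+1+n^2s\,.
\end{equation}

\begin{lemma}\label{Lem:Curve}
If $p>2$, then~\eqref{Lower} holds with $I=\gamma^NJ(s)$, for any profile and any $\gamma>0$.
\end{lemma}

\begin{proof}
The curve $\zeta=c$ is the graph of $\eta(\vartheta):=\sigma(\vartheta)+(c\sin\vartheta)^n$. Since $c^n=\gamma\,c$, we have
\begin{equation}\label{eta}
\Ha\big(\vartheta,\eta(\vartheta)\big)=\gamma\,L(\cot\vartheta)\sin^p\vartheta\,,\quad\eta'(\vartheta)=\gamma\,(1+n\,c\cot\vartheta)\sin^n\vartheta\,.
\end{equation}
Let $\phi:=\arctan c+\arctan(n\,c)$, so that $\cot\phi=(1-n\,s)/(p\,c)$. Then $L(\cot\vartheta)>0$ if and only if $\vartheta<\pi-\phi$, and $\eta'>0$ on $(0,\pi-\phi)$ by~\eqref{L}. With $y_c:=\eta(\pi-\phi)$, we can thus define a continuous positive function $h$ on $(0,y_c)$ by $h(\eta(\vartheta)):=\Ha(\vartheta,\eta(\vartheta))$. By~\eqref{eta} and the change of variables $t=\cot\vartheta$,
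\[
\int_0^{y_c}h^k\,dy=\gamma^NJ(s)=I\,.
\]

We claim that $y_c<\bar y$. Indeed $\bar y-y_c=\gamma\,F(c)$ with $F(c):=\int_0^\phi\sin^n\vartheta\,d\vartheta-c\sin^n\phi$. We have $F(0)=0$ and, using $1-n\,c\cot\phi=(1+n^2s)/p$,
\[
F'(c)=\Big[\frac{1+n^2s}p\,\Big(\frac1{1+s}+\frac n{1+n^2s}\Big)-1\Big]\sin^n\phi=\frac{(p-2)\,s}{1+s}\,\sin^n\phi>0\,.
\]

Now fix $y=\eta(\vartheta)$ with $0<\vartheta<\pi-\phi$. By the claim, Lemma~\ref{Lem:H}\,(ii) applies: $\zeta(\theta,y)>c$ if $\theta<\vartheta$, and $\zeta(\theta,y)<c$ if $\vartheta<\theta\le\sigma^{-1}(y)$. By~\eqref{Hzeta} and Lemma~\ref{Lem:H}\,(i), $\Ha(\cdot,y)$ decreases on $(0,\vartheta)$ and increases on $(\vartheta,\pi)$. Hence
\[
\Ha(\theta,y)\ge h(y)\quad\forall\,(\theta,y)\in(0,\pi)\times(0,y_c)\,.
\]
The $C^1$ function $y$ defined on $(0,\ell)$ by $\int_{y(\theta)}^{y_c}h^k=I\,\m(\theta)$ therefore satisfies~\eqref{T}.
\end{proof}

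\begin{lemma}\label{Lem:Convex}
Let $p>2$ and $\beta:=\frac2{N\,(p-2)}$. The function $f:=J^{-\beta}$ is strictly convex on $(0,+\infty)$, and
\[
f(0_+)=\kappa^{-\beta}\,,\quad f'(0_+)\ge\frac kN\,\kappa^{-\beta}\,,\quad\lim_{s\to+\infty}\frac{f(s)}s=I_\infty^{-\beta}\,.
\]
\end{lemma}

\begin{proof}
For $j\in\{k-1,k,k+1\}\subset(-1,d)$, let
\[
a_j(s):=\int_{\{L>0\}}\frac{L(t)^j}{(1+t^2)^{(d+1)/2}}\,dt\,.
\]
These functions are smooth on $(0,+\infty)$, as is seen by taking $L$ as the variable of integration. We define $z=z(s)>0$ by
\begin{equation}\label{z}
k\,(1+n^2s)\,a_{k-1}=(p\,z-n\,k)\,a_k\,.
\end{equation}

\noindent$\bullet$ \emph{Algebraic relations.} The derivative of $t\mapsto L_+^k\,(1+t^2)^{(1-d)/2}$ has integral zero, because $0<k<d-1$. Using
\[
p\,c\,t=L+n\,s-1\,,\quad p^2s\,(1+t^2)=L^2+2\,(n\,s-1)\,L+(1+s)\,(1+n^2s)
\]
and $d-1-k=n\,N$, this means that
\[
n\,N\,a_{k+1}=k\,(1+s)\,(1+n^2s)\,a_{k-1}-(d-1-2\,k)\,(n\,s-1)\,a_k\,.
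\]
By~\eqref{z}, we get
\begin{equation}\label{ak+1}
n\,N\,a_{k+1}=\big(p+p\,(1+s)\,z-N\,(1+n^2s)\big)\,a_k\,.
\end{equation}
Since $p\,J=n\,a_{k+1}+(1+n^2s)\,a_k$ by~\eqref{L}, we obtain
\begin{equation}\label{Jz}
N\,J=\big(1+(1+s)\,z\big)\,a_k\,.
\end{equation}

\noindent$\bullet$ \emph{A Riccati equation.} From $2\,s\,\partial_sL=L-(1+n\,s)$ we deduce that
\[
2\,s\,a_j'=j\,\big(a_j-(1+n\,s)\,a_{j-1}\big)\quad\mbox{for}\quad j=k\,,\;k+1\,.
\]
Together with~\eqref{z} and~\eqref{ak+1}, this gives
\[
2\,s\,\frac{a_k'}{a_k}=-\,\frac{p\,(z-k)+n\,s\,(p\,z-2\,n\,k)}{1+n^2s}
\]
and
\begin{align*}
2\,p\,s\,\frac{J'}{a_k}={}&p+p\,(1+s)\,z-N\,(1+n^2s)-n\,N\,(1+n\,s)\\
&+2\,n^2s+k\,(1+n^2s)-(1+n\,s)\,(p\,z-n\,k)=-\,p\,(p-2)\,s\,z\,.
\end{align*}
By~\eqref{Jz} and the definition of $\beta$, we find that
\begin{equation}\label{f''}
\frac{f'}f=\frac z{1+(1+s)\,z}\quad\mbox{and thus}\quad\frac{f''}f=\frac{z'}{\big(1+(1+s)\,z\big)^2}\,.
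\end{equation}
Differentiating~\eqref{Jz} and using $N\,(p-2)+2=d-2\,k>0$, we also find that
\begin{equation}\label{Riccati}
2\,s\,(1+s)\,(1+n^2s)\,z'=Q(s,z)
\end{equation}
where
\[
Q(s,z):=\big(1+(1+s)\,z\big)\,\big(p\,(z-k)+n\,s\,(p\,z-2\,n\,k)\big)-(d-2\,k)\,s\,(1+n^2s)\,z\,.
\]
As a polynomial in $s$, $Q=Q_0+Q_1\,s+Q_2\,s^2$ with
\begin{gather*}
Q_0=p\,(1+z)\,(z-k)\,,\quad Q_2=n\,p\,z\,(z-n\,N)\,,\\
Q_1=z\,\big(p\,(z-k)-(d-2\,k)\big)+n\,(1+z)\,(p\,z-2\,n\,k)\,.
\end{gather*}

\noindent$\bullet$ \emph{Asymptotics.} By dominated convergence, $J(0_+)=\kappa$. As $s\to+\infty$, the change of variables $t=c\,\tau$ shows that
\[
s^{d/2-j}\,a_j\to\int_{n/p}^\infty(p\,\tau-n)^j\,\tau^{-d-1}\,d\tau=n^j\,(p')^d\,\mathrm B(j+1,d-j)\,.
\]
Hence $s\,a_{k-1}/a_k\to(d-k)/(n\,k)$, and~\eqref{z} gives
\begin{equation}\label{zinfty}
\lim_{s\to+\infty}z(s)=n\,N>k\,.
\end{equation}
By~\eqref{Jz}, $J\sim n\,s\,a_k$. Since $\gamma^N=s^{d/2-N}=s^{1/\beta}$, we obtain
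\[
\gamma^NJ\to n^N\,(p')^d\,\mathrm B(N,n\,N+1)=I_\infty\,,\quad\mbox{that is,}\quad f(s)/s\to I_\infty^{-\beta}\,.
\]

\noindent$\bullet$ \emph{Monotonicity of $z$.} If $0<z\le k$, then $p\,z-2\,n\,k\le(2-p)\,k<0$, so that $Q<0$. If $z\ge n\,N$, then
\[
p\,(z-k)-(d-2\,k)\ge(p-2)\,(d-k)>0\,,\quad p\,z-2\,n\,k\ge n\,(d-2\,k)>0\,,
\]
so that $Q_0>0$, $Q_1>0$, $Q_2\ge0$ and $Q>0$. By~\eqref{Riccati}, if $z(s_0)\le k$ then $z$ decreases on $(s_0,+\infty)$, and if $z(s_0)\ge n\,N$ then $z$ increases on $(s_0,+\infty)$. Both cases contradict~\eqref{zinfty}. Hence
\[
k<z(s)<n\,N\quad\forall\,s>0\,,
\]
and $Q_0>0>Q_2$ along the solution. At a point where $z'=0$, we have $Q=0$, and $z''$ has the sign of
\[
s\,\partial_sQ=Q_1\,s+2\,Q_2\,s^2=Q_2\,s^2-Q_0<0\,.
\]
Therefore $z'(s_0)\le0$ implies $z'<0$ on $(s_0,+\infty)$, which again contradicts~\eqref{zinfty}. Thus $z'>0$ and $z(0_+)\ge k$, and we conclude by~\eqref{f''}.
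\end{proof}

\begin{lemma}\label{Lem:p>2}
If $p>2$, then $X^2+Y^2>1$ for any non-constant profile.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Convex}, $f'<I_\infty^{-\beta}$, so that $f(s)<\kappa^{-\beta}+s\,I_\infty^{-\beta}$. After dividing by $s=\gamma^{N\beta}$, we see that $I=\gamma^NJ(s)$ satisfies
\[
I^{-\beta}<I_0^{-\beta}+I_\infty^{-\beta}\quad\forall\,\gamma>0\,.
\]
Define $r>0$ by $I_\infty^{-\beta}=r\,X^2$ and choose $\gamma$ such that $I_0^{-\beta}=r\,Y^2$. Since $1/(N\beta)=p/2-1$, Lemma~\ref{Lem:Curve} gives
\[
r^{1-p/2}\,(X^2+Y^2)\ge I^{1/N}>\big(r\,(X^2+Y^2)\big)^{1-p/2},
\]
that is, $(X^2+Y^2)^{p/2}>1$.
\end{proof}

\subsection{The case $1<p<2$}

In this section we fix $\gamma$ by the condition $I_0=I_\infty$ and denote this common value by $I$. Let
\[
\Psi_0(y):=\int_y^{\bar y}h_0(v)^k\,dv\quad(0\le y\le\bar y)\,,\qquad\Psi(\theta,y):=\int_y^\infty\Ha(\theta,v)_+^k\,dv\quad(y\ge0)\,.
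\]
The function $\Psi$ is continuous on $[0,\pi]\times[0,\infty)$. Since $b(\theta)$ is a simple zero of $\Ha(\theta,\cdot)$, near which $\Ha$ is smooth, $\Psi$ is of class $C^1$ for $\theta\in(0,\pi)$ and can be differentiated under the integral sign. Here $x_+^{k-1}$ is understood to be $0$ if $x\le0$. For $y\ge\sigma(\theta)$, the change of variables $v=\sigma(\theta)+(x\sin\theta)^n$ and~\eqref{Hzeta} give
\begin{equation}\label{dPsi}
\partial_\theta\Psi(\theta,y)=p^N\,G\big(\cot\theta,\zeta(\theta,y)\big)\sin^{d-1}\theta
\end{equation}
where
\begin{gather*}
G(t,\zeta):=\int_\zeta^\infty k\,\big(t-T(x)\big)_+^{k-1}\,g(x)\,T'(x)\,dx\,,\\
T(x):=\frac{n\,x-\gamma\,x^{-n}}p\,,\quad g(x):=x^{n\,k}\,\frac{\gamma-x^{p-2}}{1+\gamma\,x^{-p}}\,.
\end{gather*}
The function $T$ is increasing and we set $T(0)=-\infty$. The condition $\Ha>0$ is equivalent to $\cot\theta>T(\zeta)$.

\begin{lemma}\label{Lem:G}
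Let $1<p<2$, $\zeta\ge0$ and $t>T(\zeta)$. If $G(t,\zeta)\le0$, then $G(t_1,\zeta_1)\le0$ for all $t_1\le t$ and all $\zeta_1\in[0,\zeta]$.
\end{lemma}

\begin{proof}
On $(c,+\infty)$, $g$ is a product of positive increasing functions. On $(0,c)$, $g$ is negative, it vanishes at both ends, and
\[
\log(-g)=n\,k\log x+\log\big(x^{p-2}-\gamma\big)-\log\big(1+\gamma\,x^{-p}\big)
\]
is a sum of concave functions of $\log x$. Hence there is $x_0\in(0,c)$ such that $g'\le0$ on $(0,x_0)$ and $g'\ge0$ on $(x_0,+\infty)$.

The assumptions imply that $\zeta<c$, and therefore $G(t,\zeta_1)\le G(t,\zeta)\le0$. For any $\tau\in\R$, an integration by parts shows that
\[
G(\tau,\zeta_1)=\int(\tau-T)_+^k\,d\nu\quad\mbox{with}\quad d\nu:=g(\zeta_1)\,\delta_{\zeta_1}+g'(x)\,\mathbf 1_{x>\zeta_1}\,dx\,.
\]
If $\zeta_1=0$, the Dirac mass is omitted and the integral converges, because $g\,|T|^k$ and $x\,g'\,|T|^k$ are $O(x^{2n})$ as $x\to0$. With $x_1:=\max\{x_0,\zeta_1\}$, the measure $\nu$ is nonpositive on $[\zeta_1,x_1]$ and nonnegative on $(x_1,+\infty)$. Now $(t_1-T)_+^k=\omega\,(t-T)_+^k$, where
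\[
\omega:=\Big(1-\frac{t-t_1}{t-T}\Big)_+^k\quad\mbox{if}\quad T<t\,,\quad\omega:=0\quad\mbox{otherwise}\,,
\]
is a nonnegative nonincreasing function of $x$. Thus $G(t_1,\zeta_1)\le\omega(x_1)\,G(t,\zeta_1)\le0$.
\end{proof}

\begin{lemma}\label{Lem:Delta}
Let $1<p<2$ and $\Delta:=\Psi-\Psi_0$. At any point $(\theta,y)\in(0,\pi)\times[0,\bar y)$, we have:
\begin{enumerate}
\item[(i)] if $y\ge\sigma(\theta)$, $\Ha>0$ and $\Delta<0$, then $\partial_\theta\Psi>0$;
\item[(ii)] if $y\le\sigma(\theta)$, then $\Delta\ge0$;
\item[(iii)] if $y>\sigma(\theta)$ and $\Delta\ge0$, then $\Ha(\theta,y)>h_0(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta(\theta):=\Delta(\theta,\sigma(\theta))$. We have $\delta(0)=I_\infty-I_0=0$, and $\delta(\pi)=0$ because $\Ha(\pi,v)\le0$ for $v\ge\bar y$. Since $\partial_y\Delta$ vanishes on the curve $y=\sigma(\theta)$, we also have $\delta'(\theta)=\partial_\theta\Psi(\theta,\sigma(\theta))$.

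To prove~(i), assume that $y\ge\sigma(\theta)$, $\Ha(\theta,y)>0$ and $\partial_\theta\Psi(\theta,y)\le0$. Let $\vartheta_0:=\sigma^{-1}(y)\in[\theta,\pi)$. By~\eqref{dPsi}, Lemma~\ref{Lem:H}\,(ii) and Lemma~\ref{Lem:G}, $\partial_\theta\Psi(\cdot,y)\le0$ on $[\theta,\vartheta_0]$. By Lemma~\ref{Lem:G} with $\zeta_1=0$, $\delta'\le0$ on $[\vartheta_0,\pi)$. Hence $\Delta(\theta,y)\ge\delta(\vartheta_0)\ge\delta(\pi)=0$, which proves~(i).

By~(i), $\delta'>0$ wherever $\delta<0$, so that $\delta$ cannot have a negative minimum. Thus $\delta\ge0$, and~(ii) follows from Lemma~\ref{Lem:H}\,(i).

To prove~(iii), we consider on $[\theta,\pi]$ the functions
\[
D(\vartheta):=\Ha\big(\theta,\sigma(\vartheta)\big)-\gamma\sin^p\vartheta\,,\quad E(\vartheta):=(\cos\theta-\cos\vartheta)^n-\sigma(\vartheta)+\sigma(\theta)\,,
\]
which both vanish at $\vartheta=\theta$. By~\eqref{dH},
\[
D'(\vartheta)=p\,\sigma'(\vartheta)\,\Big(\cos\theta-\cos\vartheta-\big(\sigma(\vartheta)-\sigma(\theta)\big)^{1/n}\Big)
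\]
has the sign of $E$ on $(\theta,\pi)$, while
\[
E'(\vartheta)=\Big[n\,\Big(\frac{\cos\theta-\cos\vartheta}{\sin\vartheta}\Big)^{p-2}-\gamma\Big]\sin^n\vartheta\,.
\]
The quotient in the parentheses has derivative $(1-\cos\theta\cos\vartheta)/\sin^2\vartheta>0$, so the bracket is decreasing. Hence $E'$ has the following property: \emph{if it is nonpositive at some point of $(\theta,\pi)$, then it is negative between this point and $\pi$.} By the mean value theorem, a function which vanishes at $\theta$ inherits this property from its derivative. It therefore holds for $E$, for $D'$ and for $D$.

Assume now that $y=\sigma(\vartheta_0)$ with $\theta<\vartheta_0<\pi$ and that $\Ha(\theta,y)\le h_0(y)$, that is, $D(\vartheta_0)\le0$. Then $D$ is negative and decreasing on $(\vartheta_0,\pi]$. In other words, $\Ha(\theta,\cdot)<h_0$ on $(y,\bar y]$, and in particular $b(\theta)<\bar y$. This gives $\Delta(\theta,y)=\int_y^{\bar y}\big(\Ha_+^k-h_0^k\big)\,dv<0$, which proves~(iii).
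\end{proof}

\begin{lemma}\label{Lem:p<2}
If $1<p<2$, then $X^p+Y^p>1$ for any non-constant profile.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Delta}\,(ii), $\Psi(\theta,0)\ge\Psi_0(0)=I$. For $\theta\in(0,\ell)$, we can therefore define $y_0(\theta)\in(0,\bar y)$ and $y_1(\theta)\in(0,b(\theta))$ by
\[
\Psi_0(y_0)=I\,\m(\theta)=\Psi(\theta,y_1)\,.
\]
By the implicit function theorem, these functions are of class $C^1$ and
\begin{equation}\label{y01}
h_0(y_0)^k\,y_0'=I\,u^{p^*}\sin^{d-1}\theta\,,\quad\Ha(\theta,y_1)^k\,y_1'=I\,u^{p^*}\sin^{d-1}\theta+\partial_\theta\Psi(\theta,y_1)\,.
\end{equation}
The function $y:=\min\{y_0,y_1\}$ is bounded and locally Lipschitz.

\noindent$\bullet$ On $\{y_0\le y_1\}$, we have $y'=y_0'$ almost everywhere, and $\Delta(\theta,y)\ge0$. By Lemma~\ref{Lem:H}\,(i) and Lemma~\ref{Lem:Delta}\,(iii), $\Ha(\theta,y)\ge h_0(y)>0$, and the first inequality is strict if $y>\sigma(\theta)$.

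\noindent$\bullet$ On $\{y_1<y_0\}$, we have $y'=y_1'$, $\Ha(\theta,y)>0$ and $\Delta(\theta,y)<0$. By Lemma~\ref{Lem:Delta}\,(ii) and~(i), $y>\sigma(\theta)$ and $\partial_\theta\Psi(\theta,y)>0$.

In both cases, \eqref{y01} shows that~\eqref{T} holds almost everywhere and is strict where $y>\sigma$. We conclude by Proposition~\ref{Prop:Transport}, since $I=I_0=I_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Ricci}]
A constant profile has $X=0$ and $Y=1$. Non-constant profiles are covered by Section~\ref{Sec:p=2} and Lemmas~\ref{Lem:p>2} and~\ref{Lem:p<2}, with a strict inequality if $p\neq2$. Theorem~\ref{Thm:Main} follows from~\eqref{PS} with $\mathcal M=\Sp^d$. For a general $\mathcal M$, we apply~\eqref{Main} to $u^*$ and use~\eqref{PS}, the identity $\|u\|_{\mathrm L^r(\mathcal M)}=(|\mathcal M|/|\Sp^d|)^{1/r}\,\|u^*\|_r$, and $1/p-1/p^*=1/d$.
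\end{proof}

\appendix
\section{The symmetry breaking threshold}\label{App:Threshold}

\begin{proof}[Proof of Theorem~\ref{Thm:Threshold}]
Let $|\cdot|_r$ be the $\mathrm L^r$ norm for the uniform probability measure on $\Sp^d$. Inequality~\eqref{Main} reads
\begin{equation}\label{Normalized}
|\nabla u|_p^2+\lambda_*\,|u|_p^2\ge\lambda_*\,|u|_{p^*}^2\,.
\end{equation}
Let $q=p^*$. If $\lambda\le\lambda_*$, we multiply~\eqref{Normalized} by $\lambda/\lambda_*$ and find that $\mu(\lambda)=\lambda\,|\Sp^d|^{2/d}$, with the constants as only minimizers. If $\lambda>\lambda_*$, the quotient in~\eqref{mu} is strictly larger than $\K^{-2}$ for every $u$, and it approaches $\K^{-2}$ along concentrating truncated Aubin-Talenti functions. Next, Lemma~\ref{Lem:Convex} gives $\frac kN\,\kappa^{-\beta}\le f'(0_+)<I_\infty^{-\beta}$. By~\eqref{K2},
\[
\lambda_*^{p/2}=N\,k^n\,(I_\infty/\kappa)^{1/N}<N\,k^n\,(N/k)^{(p-2)/2}=(k\,N)^{p/2}\,.
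\]
Since $k\,N=d/(p^*-p)$, this proves~(i).

For $p<q\le p^*$, the threshold is characterized by
\begin{equation}\label{Lambda}
\Lambda(q)=\inf\Big\{\frac{|\nabla u|_p^2}{|u|_q^2-|u|_p^2}\,:\,u\in\mathrm W^{1,p}(\Sp^d)\,,\;u\ge0\,,\;u\mbox{ non-constant}\Big\}\,.
\end{equation}
With $\tau:=d\,(1/p-1/q)\in(0,1]$, the inequalities of H\"older and Young give $|u|_q^2\le\tau\,|u|_{p^*}^2+(1-\tau)\,|u|_p^2$, so that $\Lambda(q)\ge\lambda_*/\tau$. As an infimum of continuous functions of $q$, $\Lambda$ is upper semicontinuous. Hence $\Lambda(q)\to\lambda_*$ as $q\to p^*$, and by~(i),
\begin{equation}\label{Gap}
\Lambda(q)<\frac d{q-p}
\end{equation}
if $q<p^*$ is close enough to $p^*$. We fix such a $q$.

For $r\ge2$, the map $u\mapsto|u|_r^2$ is of class $C^2$ on $\mathrm L^r\setminus\{0\}$. If $v$ has zero average, then $|1+v|_r^2=1+(r-1)\,|v|_2^2+o(|v|_r^2)$. Moreover $|v|_q\le C\,|\nabla v|_p$ and $d\,|v|_2^2\le|\nabla v|_2^2\le|\nabla v|_p^2$. Therefore
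\begin{equation}\label{Local}
|1+v|_q^2-|1+v|_p^2\le\Big(\frac{q-p}d+o(1)\Big)\,|\nabla v|_p^2\quad\mbox{as}\quad|\nabla v|_p\to0\,.
\end{equation}
This shows that the constants are local minimizers of~\eqref{mu} if $\lambda<d/(q-p)$.

Finally, a minimizing sequence for~\eqref{Lambda} normalized by $|u|_q=1$ is bounded in $\mathrm W^{1,p}$. Along a subsequence, it converges weakly in $\mathrm W^{1,p}$ and strongly in $\mathrm L^q$. If the limit were constant, the denominators in~\eqref{Lambda} would tend to $0$, hence so would the numerators, and~\eqref{Local} would contradict~\eqref{Gap}. By lower semicontinuity, the limit is a minimizer of~\eqref{Lambda}, that is, a non-constant minimizer of~\eqref{mu} for $\lambda=\Lambda(q)$.
\end{proof}

\section{Other powers and limit cases}\label{App:Limits}

Since $(X^a+Y^a)^{1/a}$ is nonincreasing in $a$, Inequality~\eqref{Main} remains true if $\alpha$ is replaced by any $a\in(0,\alpha]$, and both constants are still optimal. For $p>2$, this includes the power $p'$ used in~\cite{Aubin}. No power $a>2$ is possible: if $u=1+\varepsilon\,v$ with $v\neq0$ smooth and of zero average, then $|u|_{p^*}^a-|u|_p^a$ is positive and of order $\varepsilon^2$, while the gradient term is of order $\varepsilon^a$.

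Letting $p\to1$ in~\eqref{Main} for smooth functions gives the inequality for $p=\alpha=1$, with the Euclidean isoperimetric constant. If $d=2$ and $p\to2_-$, then $4\,\pi\,\K^p\sim p^*/2$ by~\eqref{K}. Applying~\eqref{Main} to $u=1+v/p^*$ with $v$ smooth, we recover in the limit Onofri's inequality~\cite{Onofri} with its optimal constant,
\[
\log\Big(\frac1{4\,\pi}\int_{\Sp^2}e^v\Big)\le\frac1{4\,\pi}\int_{\Sp^2}v+\frac1{16\,\pi}\int_{\Sp^2}|\nabla v|^2\,.
\]

\end{document}
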